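\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\hk}{\operatorname{hk}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Rc}{\check R}
\newcommand{\ot}{\otimes}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}

\title{Closed Form $Q$-Operators and Positivity for the
$A_{n-1}^{(1)}$ Open Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write the Baxter $Q$-operators of the $U_q(gl_n)$ invariant open spin chain,
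for every rank and nesting level, as explicit finite sums in the Hecke algebra.
They belong to a commuting family that is independent of $n$, spans all fused
transfer matrices and satisfies the Pl\"ucker relations. The eigenvalue formula
of the analytical Bethe ansatz follows with no assumption on the dressing. For
real $q$ the members of the family are sums of squares. This gives a total
positivity theorem for the Askey--Wilson Wronskian, and it excludes purely
imaginary Bethe roots at every level for every state of the homogeneous chain.
\end{abstract}

\section{Introduction}

This paper concerns the $A_{n-1}^{(1)}$ open spin chain with $N$ sites and
$U_q(gl_n)$ symmetry. Its transfer matrix was treated by the nested Bethe ansatz
in \cite{dVGR}. Doikou \cite{D} recovered the spectrum from a crossing property
and a fusion relation, using the analytical Bethe ansatz. There each eigenvalue
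is assumed to be a dressing of the pseudo-vacuum eigenvalue. The dressing is
fixed for $n=3$ and guessed for larger $n$. It is built from polynomials
$Q_1,\dots,Q_{n-1}$, whose zeros are the Bethe roots.

The method was later extended to arbitrary representations \cite{ACDFR}. Fusion
hierarchies \cite{Zhou,Isaev,CYSW} and separation of variables \cite{MN} have
also been developed for open chains. Operators with the $Q$-functions as
eigenvalues were built for open chains of rank one, as traces over oscillator
spaces \cite{FS,VW,Ts}. A Wronskian form of the open chain Bethe equations was
given in rank one in \cite{BGJN}, and its extension to higher rank was posed as a
problem in \cite{Nep}.

Here we go beyond equations for the $Q_r$ and give the operators themselves. To
each partition $\mu$ we attach an element $\beta^\mu(u)$ of the Hecke algebra by
the formula (\ref{beta}), which contains no trace and no limit. We prove three
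things.
\begin{itemize}
\item Every fused transfer matrix is an explicit linear combination of the
$\beta^\mu(u)$.
\item The $\beta^\mu(u)$ commute and, suitably normalised, satisfy the Pl\"ucker
relations. On the states of highest weight $\lambda$, the $Q$-operator of level
$r$ is the single element $\beta^{(\lambda_1,\dots,\lambda_r)}$.
\item For real $q$ they are positive. This restricts the Bethe roots of all
states at once.
\end{itemize}
To our knowledge the closed form and the positivity are new.

The closest earlier result is that of Karp and Purbhoo \cite{KP}, see also
\cite{KMT,ALTZ}. They found commuting, positive Pl\"ucker coordinates for the
Gaudin model in the group algebra of the symmetric group. Their operators are the
case $q=1$ of ours, and their theorem is the model for our statements. The shape
of (\ref{beta}) was suggested by the co-derivative of \cite{KV}. Determinant
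formulas for fused transfer matrices of closed chains go back to
\cite{BR,KLWZ}, and the link with discrete Wronski maps is due to \cite{MTV1}.

The paper is arranged as follows. Section 2 introduces the model and the elements
$\beta^\mu$, and gives the expansion of the transfer matrices and their crossing
property. Section 3 contains the fusion procedure, which yields a bilinear
relation. In section 4 we solve this relation and obtain the spectrum and the
$Q$-operators. Section 5 proves positivity, and section 6 discusses the results.

\section{The model}

Let $n\ge2$ and $V=\C^n$, and let $q\neq0$ not be a root of unity. We write
\[
\epsilon=q-q^{-1},\qquad \br{w}=w-w^{-1},\qquad x(w)=w+w^{-1},\qquad
[k]=\br{q^k}/\epsilon .
\]
Partitions have at most $n$ rows. A box $b$ has content $\ct(b)$ (column minus
row) and hook length $\hk(b)$, and $\nu^+$ denotes a partition obtained by adding
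one box to $\nu$. The identities of sections 2 and 3 are rational in all
parameters, with poles in $q$ only at $0$ and at roots of unity. In proving them
we may therefore take $q>1$ and the other parameters generic.

The chain is made from two ingredients. The facts listed with them are standard
\cite{Jimbo,Wenzl,LR}.
\begin{enumerate}
\item \emph{The $R$ matrix.} Let $T(e_j\ot e_j)=q\,e_j\ot e_j$, and for $j<k$ let
$T(e_j\ot e_k)=e_k\ot e_j+\epsilon\,e_j\ot e_k$ and $T(e_k\ot e_j)=e_j\ot e_k$.
Then $T-T^{-1}=\epsilon$, and
\begin{equation}
\Rc(w)=wT-T^{-1}=(w-1)T+\epsilon=(w-1)T^{-1}+\epsilon w. \label{R}
\end{equation}
The $T_i$, acting on sites $i,i+1$, represent the Hecke algebra $H_N$, faithfully
if $n\ge N$. We have $V^{\ot N}=\bigoplus_{|\lambda|=N}S^\lambda\ot V_\lambda$,
with $S^\lambda$ and $V_\lambda$ irreducible for $H_N$ and $U_q(gl_n)$
respectively. We identify $S^\lambda$ with the highest weight vectors of weight
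$\lambda$.

A \emph{module} will mean a finite direct sum of $V_\lambda$'s. All maps between
modules are intertwiners, and identity tensor factors are omitted. The braiding
$c_{A,B}:A\ot B\to B\ot A$ is natural in $A$ and $B$, and $c_{V,V}=T$. Put
$X_{A,B}=c_{B,A}c_{A,B}$. Both $V_\nu\ot V$ and $V\ot V_\nu$ are isomorphic to
$\bigoplus V_{\nu^+}$, and $X$ acts on $V_{\nu^+}$ as $q^{2\ct(\nu^+/\nu)}$.

\item \emph{The boundary matrices} $K^-=1$ and
$K^+=M=\operatorname{diag}(q^{2k-n-1})$. The matrix $M$ defines the quantum trace
$\Tr_A:\End(P\ot A)\to\End(P)$, which is cyclic for maps acting on $A$ alone. It
satisfies
\begin{gather}
\Tr_{V_\lambda}1=d_\lambda=\prod_{b\in\lambda}\frac{[n+\ct(b)]}{[\hk(b)]},
\qquad \Tr_V T^{\pm1}=q^{\pm n},\label{tr1}\\
\Tr_A(c_{A,V}Yc_{A,V}^{-1})=\Tr_A(c_{V,A}^{-1}Yc_{V,A})=\Tr_AY\ot1_V
\label{tr2}
\end{gather}
for $Y\in\End(P\ot A)$.
\end{enumerate}

For an auxiliary module $A$ define
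\begin{align*}
L_A(w)&=w\,c_{A,V}-c_{V,A}^{-1}:\ A\ot V\to V\ot A,\\
\hat L_A(w)&=w\,c_{V,A}-c_{A,V}^{-1}:\ V\ot A\to A\ot V .
\end{align*}
With inhomogeneities $z_1,\dots,z_N\in\C^\times$, the monodromy matrices are
\[
\cT_A(u)=L_A(uz_N)\cdots L_A(uz_1),\qquad
\hat\cT_A(u)=\hat L_A(u/z_1)\cdots\hat L_A(u/z_N).
\]
The second carries $A$ from the right end of the chain to the left, and the first
carries it back. The fused transfer matrices are
\begin{equation}
t_\lambda(u)=u^{-N}\Tr_{A}\cT_A(u)\hat\cT_A(u),\qquad A=V_\lambda .
\end{equation}
For $z_j=1$, the matrix $t(u)=t_{(1)}(u)$ is $4^N$ times the transfer matrix of
\cite{D}, with $q=e^{i\gamma}$ and $u=e^{2\gamma\theta}$. Here $\gamma$ and
$\theta$ are the anisotropy and the spectral parameter used there.

We now define the main objects. Let $S\subset\{1,\dots,N\}$. For $j\notin S$ let
$m$ be the number of elements of $S$ larger than $j$, and put
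\begin{align*}
\ell_j&=(u/z_j)\,T_{j+m-1}\cdots T_j-T_{j+m-1}^{-1}\cdots T_j^{-1},\\
\ell'_j&=uz_j\,T_j\cdots T_{j+m-1}-T_j^{-1}\cdots T_{j+m-1}^{-1},
\end{align*}
where empty products equal $1$. If $j_1<\dots<j_k$ is the complement of $S$, let
$\Gamma_S=\ell_{j_1}\cdots\ell_{j_k}$ and
$\Gamma_S'=\ell'_{j_k}\cdots\ell'_{j_1}$. Let $\Pi_\mu$ be the central idempotent
of $H_{|\mu|}$ belonging to $S^\mu$, acting on the first $|\mu|$ sites. Then
\begin{equation}
\boxed{\ \beta^\mu(u)=u^{|\mu|-N}\sum_{|S|=|\mu|}\Gamma'_S\,\Pi_\mu\,\Gamma_S\ }
\label{beta}
\end{equation}
is an element of $H_N$ that does not involve $n$. For example,
\begin{equation}
\beta^\emptyset(u)=W(x(u)),\qquad W(x)=\prod_{j=1}^N(x-x(z_j)). \label{W}
\end{equation}

The coefficients of the expansion are factorial Schur functions. Put
\[
a_k=x(uq^{2k+1-n}),\qquad (x|a)^k=(x-a_0)\cdots(x-a_{k-1}),\qquad
l_i(\nu)=\nu_i+n-i.
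\]
Let $a_\nu=(a_{l_1(\nu)},\dots,a_{l_n(\nu)})$, and let $E(\nu)$ be the sum of its
entries. With $\Delta(\bx)=\prod_{i<j}(x_i-x_j)$, set
$s_\nu(\bx)=\det[(x_j|a)^{l_i(\nu)}]/\Delta(\bx)$. These form a basis of the
symmetric polynomials in $x_1,\dots,x_n$, and
\begin{equation}
\big(x_1+\dots+x_n-E(\nu)\big)s_\nu(\bx)=\sum_{\nu^+}s_{\nu^+}(\bx).
\label{pieri}
\end{equation}
Moreover $s_\nu(a_\lambda)=0$ unless $\nu\subset\lambda$, and
$s_\lambda(a_\lambda)\ne0$ when the $a_k$ are distinct \cite{MS}.

\begin{theorem}\label{T1}
For every partition $\lambda$,
\begin{equation}
t_\lambda(u)=d_\lambda\,\cQ(a_\lambda),\qquad
\cQ(\bx)=\sum_{|\mu|\le N}\frac{s_\mu(\bx)}{d_\mu}\,\beta^\mu(u).
\label{expansion}
\end{equation}
The symmetric polynomial $\cQ$ does not depend on $u$.
\end{theorem}

\noindent\emph{Proof.} A \emph{family on $P$} is a collection of operators
$Y_A\in\End(P\ot A)$, one for each module $A$, that commutes with all maps
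$A\to B$. It is determined by its components $Y_\nu=Y_{V_\nu}$, which are
arbitrary. Define
\begin{align*}
(\cD_zY)_A&=u^{-1}L_A(uz)\,Y_A\,\hat L_A(u/z), & (\partial Y)_A&=Y_{V\ot A},\\
(\delta Y)_A&=\Tr_VY_{A\ot V}, & (\cE Y)_\nu&=E(\nu)Y_\nu .
\end{align*}
The first two are families on $P\ot V$, and the last two are families on $P$. A
family $y$ on $P=\C$ is a list of numbers $y_\nu$. Put
\begin{equation}
Y=(\cD_{z_N}+\partial)\cdots(\cD_{z_1}+\partial)\,y . \label{mpo}
\end{equation}
Expand the product, and let $S$ be the set of sites where $\partial$ is chosen.
Since $\ell_j$ and $\ell_j'$ are $\hat L_A(u/z_j)$ and $L_A(uz_j)$ for
$A=V^{\ot m}$, we find $Y_\emptyset=\sum_\mu y_\mu\beta^\mu(u)$.

The key step is that $\delta+\cE$ commutes with $\cD_z+\partial$. Clearly
$\delta\partial=\partial\delta$ and $\cE\cD_z=\cD_z\cE$. For the remaining terms
we use
\[
L_{A\ot V}(w)=w\,c_{A,V}T-c_{V,A}^{-1}T^{-1},\qquad
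\hat L_{A\ot V}(w)=w\,Tc_{V,A}-T^{-1}c_{A,V}^{-1}.
\]
By (\ref{tr1}), (\ref{tr2}) and $T-T^{-1}=\epsilon$, any $Y'\in\End(P'\ot V)$
obeys
\[
\Tr_V(T^{\pm1}Y'T^{\mp1})=\Tr_VY'\ot1,\qquad
\Tr_V(T^{\pm1}Y'T^{\pm1})=\Tr_VY'\ot1\pm\epsilon q^{\pm n}Y'.
\]
Hence, for any family $Y$,
\begin{align*}
\big((\delta\cD_z-\cD_z\delta)Y\big)_A
&=\epsilon\big(uq^nc_{A,V}Y_{A\ot V}c_{V,A}
-u^{-1}q^{-n}c_{V,A}^{-1}Y_{A\ot V}c_{A,V}^{-1}\big)\\
&=\epsilon\,Y_{V\ot A}\big(uq^nX_{V,A}-u^{-1}q^{-n}X_{V,A}^{-1}\big).
\end{align*}
As $E(\nu^+)-E(\nu)=\epsilon\br{uq^{n+2\ct(\nu^+/\nu)}}$, the last expression is
$((\partial\cE-\cE\partial)Y)_A$. This proves the commutation.

Now take $y_\nu=s_\nu(a_\lambda)/d_\nu$. By (\ref{pieri}),
$(\delta+\cE)y=E(\lambda)y$, so the family (\ref{mpo}) satisfies the same
equation. For $\eta_\nu=\Tr_{V_\nu}Y_\nu$ this reads
\[
(E(\lambda)-E(\nu))\,\eta_\nu=\sum_{\nu^+}\eta_{\nu^+}.
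\]
The component $(\partial Y)_\nu$ involves only the $Y_{\nu^+}$. Thus $Y_\nu=0$
unless $\nu\subset\lambda$, and $\eta_\lambda=y_\lambda t_\lambda(u)$. For generic
$u$ we have $E(\nu)\ne E(\lambda)$ when $\nu\subsetneq\lambda$, so the recursion
determines every $\eta_\nu$ from $\eta_\lambda$. The numbers $s_\nu(a_\lambda)$
solve the same recursion. Therefore
$\eta_\emptyset=\eta_\lambda/s_\lambda(a_\lambda)=t_\lambda(u)/d_\lambda$, which
is (\ref{expansion}).

Finally, both braidings of $V$ with the one dimensional module $V_{(1^n)}$ are
$q$ times the flip. It follows that $t_{\lambda+(1^n)}(u)=t_\lambda(uq^2)$. So the
polynomials $\cQ$ formed with $u$ and with $uq^2$ agree at a Zariski dense set of
points, and hence are equal. Being Laurent polynomials in $u$, their coefficients
are constant. \hfill$\square$

\medskip
The case $\lambda=(1)$ is
$t(u)=[n]\beta^\emptyset(u)+\epsilon\br{uq^n}\beta^{(1)}(u)$, which was found by
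Isaev \cite{Isaev}. Crossing is now just the symmetry $x(w)=x(1/w)$. For
$k\ge\lambda_1$ and $\bar\lambda=(k-\lambda_n,\dots,k-\lambda_1)$, Theorem
\ref{T1} gives
\begin{equation}
t_\lambda(u)=t_{\bar\lambda}(u^{-1}q^{-2k}).
\end{equation}
This extends the crossing property of \cite{D} to every auxiliary representation.

\section{Fusion}

We follow the scheme of \cite{Skl,MeNe,D}, in which a product of two transfer
matrices is written as a single trace. We need it for arbitrary auxiliary modules,
and we apply it to an exact complex.

Let $Z_A(w)\in\End(A)$ act on each copy of $V_\nu$ as
$\prod_{b\in\nu}(wq^{2\ct(b)}-1)$. It commutes with all maps, and
\[
Z_{A\ot V}(w)=Z_A(w)(wX_{A,V}-1),\qquad Z_{V\ot A}(w)=Z_A(w)(wX_{V,A}-1).
\]
The fused boundary matrix is
\begin{equation}
K_{A,B}(w)=Z_{A\ot B}(w)\,c_{A,B}^{-1}:\ B\ot A\to A\ot B .
\end{equation}
(Intertwiners given by central elements also occur in \cite{FLMS}.) In particular
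$K_{V,B}=Z_BL_B$ and $K_{A,V}=Z_A\hat L_A$. We claim that, as maps
$B\ot V\ot A\to A\ot V\ot B$,
\begin{equation}
\hat L_A(w_1)\,K_{A,B}(w_1w_2)\,L_B(w_2)
=L_B(w_2)\,K_{A,B}(w_1w_2)\,\hat L_A(w_1). \label{YB}
\end{equation}

To see this put $w=w_1w_2$. On $A\ot V\ot B$ let $g=X_{A,V}$, $h=X_{V,B}$ and
$Z=Z_{A\ot V\ot B}(w)$. Since $X_{V,A\ot B}=c_{A,V}hc_{V,A}$ and
$X_{A\ot B,V}=c_{V,B}gc_{B,V}$,
\begin{equation}
\begin{split}
c_{A,V}^{-1}Z_{A\ot B}(w)\,c_{A,V}&=Z\,(whg-1)^{-1},\\
c_{V,B}^{-1}Z_{A\ot B}(w)\,c_{V,B}&=Z\,(wgh-1)^{-1}.
\end{split}\label{ZZ}
\end{equation}
The half twist
$\Theta=c_{A,V}^{-1}c_{A,B}^{-1}c_{V,B}^{-1}=c_{V,B}^{-1}c_{A,B}^{-1}c_{A,V}^{-1}$
carries $X_{V,A}$ to $g$ and $X_{B,V}$ to $h$. So the two sides of (\ref{YB}) are
\[
Z\,(w_1g-1)(whg-1)^{-1}(w_2h-1)\,\Theta,\qquad
Z\,(w_2h-1)(wgh-1)^{-1}(w_1g-1)\,\Theta .
\]
In both, the operator between $Z$ and $\Theta$ has the inverse
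$1+(w_1g-1)^{-1}+(w_2h-1)^{-1}$. This proves (\ref{YB}).

\paragraph{Commutativity.} The cases $A=V$ and $B=V$ of (\ref{YB}) give
\begin{equation}
\Rc_i(z_{i+1}/z_i)\,t_\lambda(u;\dots,z_i,z_{i+1},\dots)
=t_\lambda(u;\dots,z_{i+1},z_i,\dots)\,\Rc_i(z_{i+1}/z_i). \label{exch}
\end{equation}
The part of $(\cD_zY)_A$ that depends on $z$ is
$-zc_{A,V}Y_Ac_{A,V}^{-1}-z^{-1}c_{V,A}^{-1}Y_Ac_{V,A}$. Hence $t_\lambda$ is
invariant under $z_1\to1/z_1$ (where $Y_A=1$) and under $z_N\to1/z_N$ (by
(\ref{tr2})). Move $z_j$ to the left end, invert it, move it to the right end,
invert it again, and return it to its place. We conclude that every
$t_\lambda(u)$ commutes with
\begin{multline*}
\Rc_j(z_j/z_{j+1})\cdots\Rc_{N-1}(z_j/z_N)\;
\Rc_{N-1}(z_jz_N)\cdots\Rc_j(z_jz_{j+1})\\
\times\Rc_{j-1}(z_jz_{j-1})\cdots\Rc_1(z_jz_1)\;
\Rc_1(z_j/z_1)\cdots\Rc_{j-1}(z_j/z_{j-1}).
\end{multline*}
For $z_i=s^i$ and $s\to\infty$ this operator tends, after rescaling, to the
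Jucys--Murphy element $T_{j-1}\cdots T_1T_1\cdots T_{j-1}$. These elements have
simple joint spectrum on $\bigoplus_\lambda S^\lambda$. So for generic $z$ all the
$t_\lambda(u)$ commute with one operator of simple spectrum, and are
simultaneously diagonalisable. By Theorem \ref{T1} the same holds for the
coefficients of $\cQ$ and for the $\beta^\mu(u)$. By continuity they commute for
all $z$.

\paragraph{The product formula.} Let $A$ and $B$ be irreducible, and put
$w'=wq^{2n}$. We claim that there is a scalar $\kappa_{A,B}(w)$ such that
\begin{equation}
\Tr_A\big(K_{A,B}(w')^{-1}\,Y\,K_{A,B}(w)\big)=\kappa_{A,B}(w)\,\Tr_AY\ot1_B
\label{cu}
\end{equation}
for all $m$ and all $Y\in\End(V^{\ot m}\ot A)$.

First let $A=V$. Both sides are $H_m$-bimodule maps of $Y$. As such a bimodule,
$H_{m+1}$ is generated by $1$ and $\Rc_m(q^{-2n})$. For $Y=1$ the left side is a
scalar by Schur's lemma, and this defines $\kappa$. For $Y=\Rc_m(q^{-2n})$ the
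right side is zero, because $\Tr_V\Rc(q^{-2n})=0$. The left side is zero too,
because (\ref{YB}) gives
\[
L_B(w')^{-1}\Rc(q^{-2n})L_B(w)=L_B(w)\Rc(q^{-2n})L_B(w')^{-1}
\quad\text{on }V\ot B\ot V,
\]
and on the right only $\Rc$ acts on the traced factor.

For general $A$ we add one box at a time. Let $\pi:A\ot V\to A^+$ be the
projection for a box of content $c$, and let $\iota$ be the embedding with
$\pi\iota=1$. By (\ref{ZZ}),
\[
J(w):=L_B(wq^{2c})K_{A,B}(w)=(wq^{2c}h-1)(wgh-1)^{-1}K_{A\ot V,B}(w).
\]
Since $\pi g=q^{2c}\pi$, we get $\pi J(w)=K_{A^+,B}(w)\pi$. By cyclicity, the left
side of (\ref{cu}) for $A^+$ is then $\Tr_{A\ot V}(J(w')^{-1}\iota Y\pi J(w))$. We
trace over $V$ using the case just proved, and then over $A$ using induction.
This proves (\ref{cu}).

Now put $w=uv$ and $K=K_{A,B}$. Applying (\ref{YB}) at each site gives
$\hat\cT_A(u)K(w)\cT_B(v)=\cT_B(v)K(w)\hat\cT_A(u)$. Together with (\ref{cu}) for
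$Y=\cT_A\hat\cT_A$, this yields, for $A=V_\lambda$ and $B=V_\nu$,
\begin{equation}
\Tr_{B\ot A}\big(K(w')^{-1}\cT_A(u)\cT_B(v)\,K(w)\,\hat\cT_A(u)\hat\cT_B(v)\big)
=w^N\kappa_{A,B}(w)\,t_\lambda(u)\,t_\nu(v). \label{prod}
\end{equation}

\paragraph{An exact complex.} Take $\lambda$ with $\lambda_1>\lambda_2+n$. For
$0\le k\le n$ let
\[
U_k=V_{(\lambda_1-k,\lambda_2,\dots,\lambda_n)},\qquad \Lambda_k=V_{(1^k)},\qquad
C_k=U_k\ot\Lambda_k .
\]
An embedding $\iota:U_{k-1}\to U_k\ot V$ and a projection
$\pi:V\ot\Lambda_{k-1}\to\Lambda_k$ give a map $\phi=\pi\iota:C_{k-1}\to C_k$.

The sequence $0\to C_0\to\dots\to C_n\to0$ is exact. By the Pieri rule, each
constituent $V_\sigma$ occurs once in $C_s$, once in $C_{s+1}$ and nowhere else,
where $s=\lambda_1-\sigma_1$. So we need only check that $\phi$ is nonzero on
$V_\sigma\subset C_s$. The multiplicity space of $V_\sigma$ in
$U_{s+1}\ot V^{\ot(s+1)}$ has an orthogonal basis labelled by the standard
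tableaux of a vertical strip. In this basis $H_{s+1}$ acts in Young's orthogonal
form. When two tableaux differ by exchanging $i$ and $i+1$, the $2\times2$ block
of $T_i$ has nonzero off-diagonal entries. Such exchanges connect all the
tableaux, so every coordinate of the antisymmetric vector is nonzero. It is
therefore not orthogonal to the image of $\iota$, which is spanned by the
tableaux with $1$ in the first row. This is the required statement.

Next we show that the monodromy matrices respect $\phi$. The last two forms of
(\ref{R}) give, on $A\ot V\ot V$ and on $V\ot A\ot V$ respectively,
\begin{equation}
\begin{split}
L_A(w_1)\Rc(w_2)&=(w_2-1)L_{A\ot V}(w_1)
+\epsilon\,c_{V,A}^{-1}(w_1X_{A,V}-w_2),\\
\Rc(w_2)L_A(w_1)&=(w_2-1)L_{V\ot A}(w_1)
+\epsilon\,(w_1X_{V,A}-w_2)c_{V,A}^{-1}.
\end{split}\label{fus}
\end{equation}
Put $v=uq^{2\lambda_1-2}$ and $w_2=uzq^{2(\lambda_1-k)}=vzq^{-2(k-1)}$, and
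consider
\[
\pi\,L_{U_k}(uz)\,\Rc(w_2)\,L_{\Lambda_{k-1}}(vz)\,\iota .
\]
Apply the first line of (\ref{fus}) to the first two of the three middle factors.
The term with $\epsilon$ is killed by $\iota$. Alternatively, apply the second
line to the last two factors, and the term with $\epsilon$ is killed by $\pi$.
Comparing the results, we get
\[
\phi\,L_{U_{k-1}}(uz)L_{\Lambda_{k-1}}(vz)=L_{U_k}(uz)L_{\Lambda_k}(vz)\,\phi .
\]
Thus $\cT_{U_k}(u)\cT_{\Lambda_k}(v)$ commutes with $\phi$.

Reversing the order of all tensor products turns $L$ into $\hat L$. So the same
computation shows that $\hat\cT_{U_k}(u)\hat\cT_{\Lambda_k}(v)$ commutes with
$\bar\phi=\bar\pi\bar\iota$ on $\bar C_k=\Lambda_k\ot U_k$, where
$\bar\iota=c_{U_k,V}\iota$ and $\bar\pi=\pi c_{V,\Lambda_{k-1}}^{-1}$. The braid
relation gives $c_{U_k,\Lambda_k}\phi=\bar\phi\,c_{U_{k-1},\Lambda_{k-1}}$. Hence
$K_{U_k,\Lambda_k}$ is an isomorphism of complexes $\bar C\to C$, for generic
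values of its argument.

For $A=U_k$ and $B=\Lambda_k$, the operators under the trace in (\ref{prod})
therefore commute with $\bar\phi$. The complex $\bar C$ is exact and split, so
the alternating sum of these traces is zero. Put
\[
b_k=x(vq^{n+1-2k}),\qquad \bb=(b_0,\dots,b_n),\qquad
\by=(a_{l_2(\lambda)},\dots,a_{l_n(\lambda)}).
\]
By Theorem \ref{T1}, the vanishing of the alternating sum takes the form
\begin{equation}
\sum_{k=0}^n\gamma_k\,\cQ(\bb\setminus b_k)\,\cQ(b_k,\by)=0 . \label{pre}
\end{equation}
The scalars $\gamma_k$ do not depend on $N$ or on the $z_j$. Also
$\gamma_0\neq0$, since $\Lambda_0$ is trivial and so
$\kappa_{U_0,\Lambda_0}=Z_{U_0}(w)/Z_{U_0}(w')$.

We fix the $\gamma_k$ on the pseudo-vacuum $e_1^{\ot N}$. Only one-row partitions
contribute to $\cQ$ there, and $s_{(m)}(\bx)$ is the divided difference of
$(x|a)^{m+n-1}$ at $x_1,\dots,x_n$. So $\cQ$ acts as a divided difference
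$p[\bx]$, with $\deg p=N+n-1$ and $p[a_\emptyset]=W(x(u))$. The map
$p\mapsto p[a_\emptyset]$, with values in polynomials in $x(u)$, lowers the degree
by exactly $n-1$. As $N$ and the $z_j$ are arbitrary, (\ref{pre}) holds with
$p[\,\cdot\,]$ in place of $\cQ$ for every polynomial $p$.

Let $\omega_\by$ and $\omega_\bb$ be the monic polynomials with zeros $\by$ and
$\bb$. Choose $p$ to vanish at all these points except $b_0$ and $b_k$. Then only
two terms of (\ref{pre}) survive, and they show that $\gamma_k$ is proportional to
$\omega_\by(b_k)/\omega_\bb'(b_k)$. This in turn is proportional to
$(-1)^k\Delta(\bb\setminus b_k)\Delta(b_k,\by)$. For fixed $v$, the points $\by$
obtained by varying $\lambda$ are Zariski dense. We have proved the following.

\begin{theorem}\label{T2}
The $\beta^\mu(u)$ commute for all $\mu$ and $u$. For all $v$ and all
$\by\in\C^{n-1}$, the antisymmetric polynomial $F=\Delta\cQ$ satisfies
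\begin{equation}
\sum_{k=0}^n(-1)^kF(\bb\setminus b_k)\,F(b_k,\by)=0,\qquad b_k=x(vq^{n+1-2k}).
\label{TQ}
\end{equation}
\end{theorem}

\section{Analytical Bethe Ansatz}

The Askey--Wilson Wronskian of polynomials $g_1,\dots,g_k$ is
\[
\Wr(g_1,\dots,g_k)(w)=\det[g_i(\xi_j)]/\Delta(\xi),\qquad
\xi_j=x(wq^{k+1-2j}).
\]
It is a polynomial in $x(w)$. If $\nu$ is a partition and $\deg g_i=\nu_i+k-i$,
its degree is $|\nu|$.

Fix $\lambda$ with $|\lambda|=N$. The Schubert cell $\Omega_\lambda\cong\C^N$
consists of the spaces $\cV$ of polynomials that have a monic basis
$f_1,\dots,f_n$ with $\deg f_i=l_i(\lambda)$. Write $f_i=\sum_kf_{ik}(x|a)^k$.
The Pl\"ucker coordinates of $\cV$ in this Newton basis are
\[
p_\mu(\cV;u)=\det[f_{i,l_j(\mu)}] .
\]
We have $p_\lambda=1$, and $p_\mu=0$ unless $\mu\subset\lambda$.

\begin{theorem}\label{T3}
Let $q$ not be a root of unity, and let the $z_j\in\C^\times$ be arbitrary.
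\begin{enumerate}
\item[(a)] The joint eigenvalues of the $\beta^\mu(u)$ on $S^\lambda$ are exactly
the collections $(d_\mu/d_\lambda)\,p_\mu(\cV;u)$, where $\cV\in\Omega_\lambda$
solves
\begin{equation}
\Wr(f_1,\dots,f_n)(w)=d_\lambda\,W(x(w)). \label{wr}
\end{equation}
\item[(b)] On $S^\lambda$ put
\begin{equation}
Q_r(w)=\beta^{(\lambda_1,\dots,\lambda_r)}(wq^r),\qquad 0\le r\le n. \label{Q}
\end{equation}
Then $Q_r$ is a polynomial in $x(w)$ of degree
$\lambda_{r+1}+\dots+\lambda_n$, with eigenvalues proportional to
$\Wr(f_{r+1},\dots,f_n)$. We have $Q_0(w)=W(x(w))$, $Q_n=1$, and the operator
identity
\begin{equation}
t(u)=Q_0(u)\sum_{r=1}^n\frac{\br{u}\br{uq^n}}{\br{uq^{r-1}}\br{uq^r}}\,
\frac{Q_{r-1}(uq^{r+1})\,Q_r(uq^{r-2})}{Q_{r-1}(uq^{r-1})\,Q_r(uq^r)} .
\label{spectrum}
\end{equation}
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} Replace $F$ by its eigenvalue on a joint eigenvector. Then
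(\ref{TQ}) is a difference equation of order $n$ for the polynomial
$x\mapsto F(x,\by)$, with coefficients independent of $\by$. The coefficient with
$k=0$ is $\Delta(\bb\setminus b_0)W(x(v))$, which is not identically zero. A
polynomial solution that vanishes at $n$ consecutive points of a generic lattice
vanishes at infinitely many points. So the space $\cV$ of polynomial solutions
has dimension at most $n$.

Since $F$ is antisymmetric and nonzero, $\dim\cV=n$ and $F$ is a multiple of
$\det[f_i(x_j)]$ for a basis $f_i$ of $\cV$. By the Cauchy--Binet formula this
determinant equals $\Delta\sum_\mu p_\mu s_\mu$. On $S^\lambda$ we have
$\beta^\lambda=1$, and $\beta^\mu=0$ unless $\mu\subset\lambda$. Comparison with
(\ref{expansion}) shows that $\cV\in\Omega_\lambda$ and that
$\beta^\mu=(d_\mu/d_\lambda)p_\mu$. The case $\mu=\emptyset$ is (\ref{wr}).

For generic parameters the $\beta^\mu$ are simultaneously diagonalisable. So every
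polynomial relation among the $p_\mu$ on $\Omega_\lambda$ holds for the operators
$(d_\lambda/d_\mu)\beta^\mu$ on $S^\lambda$. By continuity it holds for all
parameters.

For the converse in (a), fix $u$. By the last remark,
$\mathcal M=S^\lambda\ot\C[z_1^{\pm1},\dots,z_N^{\pm1}]$ is a module over
$\C[\Omega_\lambda]$. The coefficients of $\Wr/d_\lambda$ act on it as the
coefficients of $W$. Hence $\mathcal M$ is finitely generated, and
$\C[\Omega_\lambda]$ modulo the annihilator contains $N$ algebraically independent
elements. As $\Omega_\lambda$ is irreducible of dimension $N$, the annihilator is
zero. By Nakayama's lemma the fibre of $\mathcal M$ at any $\cV$ is nonzero. This
fibre is finite dimensional, so it has a nonzero quotient on which the $z_j$ act
as numbers. Thus $\cV$ is a joint eigenvalue for some $z$ that satisfies
(\ref{wr}). Finally, by (\ref{exch}) and the invariance under $z_1\to1/z_1$, the
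characteristic polynomial of any linear combination of the $\beta^\mu$ depends on
$z$ only through $W$. This proves (a).

For $\mu=(\lambda_1,\dots,\lambda_r)$ the matrix defining $p_\mu$ is block
triangular, and its first block is unitriangular. Therefore
\[
p_\mu=\frac{D_r}{\Delta(a_{n-r-1},\dots,a_0)}=\Wr(f_{r+1},\dots,f_n)(uq^{-r}),
\qquad D_r=\det[f_i(a_{n-j})]_{i,j>r}.
\]
Let $\tau$ be the shift $u\to uq^2$, which sends $a_k$ to $a_{k+1}$. The monic
difference operator of order $n$ that annihilates the functions $f_i(a_0)$
factorises as
\[
(\tau-\rho_1)\cdots(\tau-\rho_n),\qquad
\rho_r=\frac{\tau(D_{r-1}/D_r)}{D_{r-1}/D_r},\qquad D_n=1 .
\]
Computing its coefficient of $\tau^{n-1}$ also by Cramer's rule, we get
\[
F(a_{(1)})/F(a_\emptyset)=\sum_r\tau^{r-1}(\rho_r).
\]
We have $a_i-a_j=\br{q^{i-j}}\br{uq^{i+j+1-n}}$. So the Vandermonde factors in
$\tau^{r-1}(\rho_r)$ contribute
$\br{uq^{n-1}}\br{uq^n}/(\br{uq^{r-1}}\br{uq^r})$, while
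$[n]\Delta(a_\emptyset)/\Delta(a_{(1)})=\br{u}/\br{uq^{n-1}}$. Since
$t(u)=[n]\cQ(a_{(1)})$, this gives (\ref{spectrum}) for the eigenvalues. The
statements about operators follow from generic diagonalisability, after clearing
denominators. \hfill$\square$

\medskip
Equation (\ref{spectrum}) is the dressed eigenvalue formula of \cite{D}, now with
the explicit operators (\ref{Q}) in place of unknown polynomials. The zeros
$w=e^{2\gamma\theta}$ of an eigenvalue of $Q_r$ are the Bethe roots of level $r$.
The Bethe equations state that the poles on the right of (\ref{spectrum}) cancel.

The result also has a form that does not mention $n$. Put
\[
\tilde\beta^\mu(u)=\prod_{b\in\mu}[\hk(b)]\;\beta^\mu(u).
\]
We have $\prod_{b\in\mu}[n+\ct(b)]=\prod_i[l_i(\mu)]!/[n-i]!$. So, up to a common
factor, the eigenvalues of the $\tilde\beta^\mu$ are the Pl\"ucker coordinates of
$\cV$ in the basis $(x|a)^k/[k]!$. By the formula for Schur elements \cite{GP},
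$\prod_b[\hk(b)]\,\Pi_\mu$ equals $\sum_\sigma\chi^\mu(T_\sigma)T_{\sigma^{-1}}$
up to a power of $q$. Hence $\tilde\beta^\mu$ is a Laurent polynomial in $q$.
Taking $n\ge N$, we conclude that \emph{for every $q\neq0$ the
$\tilde\beta^\mu(u)\in H_N$ commute and satisfy the quadratic Pl\"ucker
relations.} At $q=1$ they become
\[
\sum_{|S|=|\mu|}\ \sum_{\sigma\in\mathfrak S_S}\chi^\mu(\sigma)\,\sigma
\prod_{j\notin S}\big(x(u)-x(z_j)\big),
\]
which are the operators of \cite{KP}.

\section{Positivity}

Now let $q>1$. (The range $0<q<1$ is equivalent, since the $a_k$ and the equation
(\ref{wr}) are unchanged under $(q,u)\to(1/q,1/u)$.) The $T_i$ are Hermitian and
the $\Pi_\mu$ are orthogonal projectors. If $u>0$ and all $|z_j|=1$, then
$\Gamma_S'=\Gamma_S^\dagger$, so (\ref{beta}) is a sum of squares. We prove a
stronger statement, which also allows complex zeros of $W$. For these we twist
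the Hermitian form by $R$ matrices, an idea taken from \cite{MTV2}.

\begin{theorem}\label{T4}
Suppose that the zeros of $W$ can be divided into points of $[-2,2]$ and pairs
$\zeta,\bar\zeta$ in the ellipse $\{x(z):q^{-1}<|z|<q\}$. Let
$\cV\in\Omega_\lambda$ be any solution of (\ref{wr}). Then:
\begin{enumerate}
\item[(a)] $p_\mu(\cV;u)>0$ for all $\mu\subset\lambda$ and all $u>0$ with
$W(x(u))\ne0$;
\item[(b)] for $1\le r\le n-1$, the polynomial $\Wr(f_{r+1},\dots,f_n)$ has no zero
at real $w\ne0$, that is, no zero with $x\in(-\infty,-2]\cup[2,\infty)$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} By Theorem \ref{T3} we may choose the $z_j$ freely, subject
to (\ref{W}). We take each either on the unit circle, or in a consecutive pair
$(z_j,z_{j+1})=(z,z')$ with $z'=1/\bar z=\rho z$ and $1\le\rho<q^2$. The
eigenvalues of $\Rc(\rho)$ are $\rho q-q^{-1}$ and $q-\rho q^{-1}$, and both are
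positive. So the product $G$ of the $\Rc_j(\rho)$ over all pairs is positive
definite.

We show that $G\beta^\mu(u)\ge0$ by building (\ref{mpo}) from the left end of the
chain, starting with $y=\Pi_\mu$. Only tensor powers $A$ of $V$ occur, and for
these $\hat L_A(w)^\dagger=L_A(\bar w)$. Suppose that $GY_A\ge0$ for all such $A$,
where $G$ and $Y$ refer to the sites added so far. For a new site with $|z|=1$,
\[
G\big((\cD_z+\partial)Y\big)_A
=u^{-1}\hat L_A(u/z)^\dagger\,GY_A\,\hat L_A(u/z)+GY_{V\ot A}\ \ge\ 0 .
\]

For a new pair, let $\Rc=\Rc(\rho)$ act on its two sites, and expand
$G\Rc\,(\cD_{z'}+\partial)(\cD_z+\partial)Y$. The term $\partial\partial$ is a
product of the commuting operators $\Rc>0$ and $GY_{V\ot V\ot A}\ge0$. By
(\ref{YB}), the term $\cD_{z'}\cD_z$ equals
\[
u^{-2}B^\dagger\,(GY_A\ot\Rc)\,B,\qquad B=\hat L_A(u/z)\hat L_A(u/z').
\]
For the two mixed terms put $B_1=1_V\ot\hat L_A(u/z')$ and
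$B_2=\hat L_{V\ot A}(u/z)$. Their adjoints are $B_1^\dagger=1_V\ot L_A(uz)$ and
$B_2^\dagger=L_{V\ot A}(uz')$. From (\ref{R}), and from
$\Rc T=\rho-1+\epsilon\rho T$ and $\Rc T^{-1}=\rho-1+\epsilon T^{-1}$, we find
\begin{align*}
\Rc\,(1_V\ot L_A(uz'))&=\epsilon\rho\,B_1^\dagger+(\rho-1)B_2^\dagger,\\
\Rc\,L_{V\ot A}(uz)&=(\rho-1)B_1^\dagger+\epsilon\,B_2^\dagger .
\end{align*}
The mixed terms therefore add up to
\[
u^{-1}\sum_{i,j=1}^2m_{ij}\,B_i^\dagger\,GY_{V\ot A}\,B_j,\qquad
(m_{ij})=\begin{pmatrix}\epsilon\rho&\rho-1\\ \rho-1&\epsilon\end{pmatrix}.
\]
This matrix has positive diagonal and determinant
$(q^2-\rho)(\rho-q^{-2})>0$, so it is positive definite. This completes the
induction, and $G\beta^\mu(u)\ge0$.

Suppose next that $\beta^\mu(u)\xi=0$ with $0\neq\xi\in S^\lambda$. At each step of
the induction every nonnegative term must then vanish on the vector. The maps
$\hat L_A(u/z)$, $B$, $B_1$ and $B_2$ are precisely the factors that make up the
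$\Gamma_S$. Hence $\Pi_\mu\Gamma_S\xi=0$ for every $S$ of size $m=|\mu|$. Now
\[
\Gamma_S=\prod_{j\notin S}(u/z_j-1)\;T_{\sigma_S}+\text{terms of smaller length},
\]
where the $\sigma_S$ are the shortest representatives of the cosets
$(\mathfrak S_m\times\mathfrak S_{N-m})\sigma$. The prefactor is nonzero because
$W(x(u))\ne0$. By induction on length,
$H_N=\sum_S(H_m\ot H_{N-m})\Gamma_S$. Since $\Pi_\mu$ commutes with
$H_m\ot H_{N-m}$, it annihilates $H_N\xi=S^\lambda$. By the branching rule this
means $\mu\not\subset\lambda$.

So for $\mu\subset\lambda$ the operator $G\beta^\mu(u)$ is positive definite on
$S^\lambda$, and $\beta^\mu(u)$ has positive eigenvalues there. With Theorem
\ref{T3}(a) this proves (a).

For (b) we may assume $|w|\ge1$, by the symmetry $w\to1/w$. If $w\ge1$, then
$u=wq^r\ge q$, so $x(u)$ lies outside the open ellipse and is not a zero of $W$.
Now apply (a) to $\mu=(\lambda_1,\dots,\lambda_r)$. The case $w\le-1$ follows from
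$\beta^\mu(-u;-z)=(-1)^{N-|\mu|}\beta^\mu(u;z)$. \hfill$\square$

\medskip
The ellipse cannot be replaced by a larger confocal one. Indeed, for $N=2$ and
$\lambda=(1,1)$, formula (\ref{beta}) gives
\[
\beta^{(1)}(u)=[2]\,x(u/q)-x(z_1)-x(z_2).
\]
For a pair $\zeta,\bar\zeta$ this is negative at $u=q$ as soon as
$\operatorname{Re}\zeta$ exceeds $[2]$, the right vertex of the ellipse.

The homogeneous chain has $W=(x-2)^N$ and $G=1$, so the theorem applies to it. For
$r\geq1$ its $Q_r(w)$ are Hermitian and positive definite at all $w>0$. No state
has a Bethe root $\theta$ that is purely imaginary, modulo a half period, at any
level. In particular the exceptional roots $w=\pm1,\pm q^{\pm1}$, which are
discarded in the rank one analysis of \cite{BGJN}, do not occur in any rank. The
determinants of $Q_r(\pm1)$ and $Q_r(\pm q)$ on $S^\lambda$ are rational functions
of $q$, and we have shown that they are not identically zero. So for each $n$ and
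$N$ these roots are absent for all but finitely many $q$ that are not roots of
unity. This includes the critical regime $|q|=1$.

\section{Discussion}

We have expressed all fused transfer matrices and all $Q$-operators of the
$U_q(gl_n)$ invariant open chain through the elements (\ref{beta}). The dressed
form of the eigenvalues, which is the starting assumption of \cite{D}, becomes the
operator identity (\ref{spectrum}). The essential step was to expand in factorial
Schur functions. The coefficients of that expansion no longer depend on the rank,
and they are sums of squares, which gives information on every solution of the
Bethe equations without solving them.

Some questions remain outside this work. Positivity is proved only for real $q$.
At roots of unity we have the commutativity and the Pl\"ucker relations of the
$\tilde\beta^\mu$, but not Theorem \ref{T3}. We have not discussed multiplicities
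of joint eigenvalues, or whether the Bethe roots of a state are distinct. Finally,
the commutation relation in the proof of Theorem \ref{T1} holds for any family at
the left end of the chain. A similar formula may therefore exist for the boundaries
with $U_q(gl_l)\times U_q(gl_{n-l})$ symmetry mentioned in \cite{D}. It would
require the corresponding eigenvectors of $\delta+\cE$, which we have not
constructed.

\end{document}
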